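\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EE}{\mathrm{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}[1]{\mathbb{I}_{\{#1\}}}

\begin{document}

\title[First passage of self-similar Markov processes]{First passage times of positive self-similar Markov processes with two-sided jumps and some related infinitely divisible laws}
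\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the joint law of the time and the position of first passage above a level for an arbitrary positive self-similar Markov process. The answer involves power series whose coefficients are integrals of Cauchy determinants against the Wiener--Hopf factors of the underlying L\'evy process. They extend the generalized Bessel series with which Patie solved the problem for processes without positive jumps. We also obtain the law of the passage time from the origin, including for every self-similar recurrent extension. Next, we prove a Ciesielski--Taylor identity for processes with two-sided jumps. For instance, the exit time from the unit ball of the Cauchy process in $\R^d$ has the law of the total time spent in the unit ball by the Cauchy process in $\R^{d+1}$. Finally, we extend the infinite divisibility theorems of Hartman and Patie to all L\'evy processes which hit points.
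\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Lamperti \cite{Lam}, a positive $\alpha$-self-similar Markov process $X$ is the exponential of a time-changed L\'evy process $\xi$. The position of $X$ at its first passage time $\kappa_a$ above a level $a$ is not affected by the time change, and is given by the fluctuation theory of $\xi$. The time $\kappa_a$ is harder to describe, since it is an exponential functional of $\xi$ stopped at a passage time. When $\xi$ has no positive jumps and has Laplace exponent $\psi$, Patie \cite[Theorem 2.1]{Pat} proved that
\begin{equation}\label{eq:patie}
\EE_x\left[e^{-q\kappa_a}\right]=\frac{\I_{\alpha,\psi}(qx^\alpha)}{\I_{\alpha,\psi}(qa^\alpha)},\qquad
\I_{\alpha,\psi}(q)=\sum_{n\ge0}\frac{q^n}{\psi(\alpha)\psi(2\alpha)\cdots\psi(n\alpha)},
\end{equation}
where $X$ is recurrently extended if it reaches $0$. He also showed that $1/\I_{\alpha,\psi}$ is the Laplace transform of a self-decomposable law, and he generalized a theorem of Hartman \cite{Har} on ratios of Bessel functions.

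Formula \eqref{eq:patie} led Kyprianou and Patie \cite{KPat} to an extension of the Ciesielski--Taylor identity \cite{CT}. Exit from an interval was later solved by Li and Palmowski \cite{LP} and by Vidmar \cite{Vid}. All these works require jumps of one sign. For jumps of both signs, the law of the absorption time was found by Patie and Savov \cite{PS}. The entrance from $0$ and the ladder process were studied in \cite{CC,CKPR}, and moments at fixed times in \cite{CLP}. We are not aware of a formula for the law of $\kappa_a$ in this generality, or even for the exit time of an isotropic stable process from a ball, whose first two moments go back to Getoor \cite{Get}.

In this paper we remove the restriction on the jumps. The role of $\I_{\alpha,\psi}$ is taken by
\[
\I(q)=\sum_{n\ge0}\frac{q^n}{n!\,\alpha^n}\int_{\R^n}\prod_{j<k}\frac{(s_j-s_k)^2}{\alpha^2+(s_j-s_k)^2}\prod_{j=1}^n\frac{ds_j}{2\pi\,\phi_+(\frac\alpha2+is_j)\,\phi_-(\frac\alpha2-is_j)},
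\]
where $\phi_\pm$ are the Wiener--Hopf factors of $\xi$. We express the law of $(\kappa_a,X_{\kappa_a})$ through ratios of two such series. When the integrals diverge we damp them, and we show that the ratios still converge. Hence the first passage identities hold for every L\'evy process, killed or not. We then extend the Ciesielski--Taylor identity and the infinite divisibility results of \cite{Pat} to two-sided jumps.

The proof of \eqref{eq:patie} in \cite{Pat} relies on $X_{\kappa_a}=a$. We use instead the Wiener--Hopf factorization to turn the Feynman--Kac equation into an integral equation with a Cauchy kernel, which is accretive on the line $\Re z=\alpha/2$. Some other ingredients are borrowed. Intertwining was used to explain Ciesielski--Taylor identities by Carmona, Petit and Yor \cite{CPY}. The link between determinants and infinite divisibility is suggested by loop measures, see Le Jan \cite{LeJ}. The cyclic shift identity \eqref{eq:cyc} comes from Chaumont, Hobson and Yor \cite{CHY}. Contour integrals like those of Section \ref{sec:rat} are familiar in integrable probability, see Borodin and Corwin \cite{BC}.

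The rest of this section contains notation and the construction of the series. The main results are stated in Section 2 and proved in Section 3. Section 4 treats two families of examples.

\subsection{Notation and preliminaries}

\subsubsection{The Wiener--Hopf factors}
Fix $\alpha>0$ and $\lambda\ge0$. Let $\xi$ be any real L\'evy process other than the zero process, with law $\P_x$ when started at $x$, and let $\P=\P_0$. Write $\E[e^{is\xi_1}]=e^{-\Psi(s)}$ and
\[
M_t=\sup_{v\le t}\xi_v,\qquad \Sigma_t=\int_0^te^{\alpha\xi_v}dv,\qquad \tau=\inf\{t\ge0;\ \xi_t>0\}.
\]
Let $\zeta$ be an independent exponential time of rate $\lambda$, with $\zeta=\infty$ if $\lambda=0$. For $\Re z>0$, set
\begin{equation}\label{eq:fri}
\begin{aligned}
\phi_+(z)&=\exp\int_0^\infty\E\left[e^{-t}-e^{-\lambda t-z\xi_t};\ \xi_t\ge0\right]\frac{dt}t,\\
\phi_-(z)&=\exp\int_0^\infty\E\left[e^{-t}-e^{-\lambda t+z\xi_t};\ \xi_t<0\right]\frac{dt}t.
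\end{aligned}
\end{equation}
We recall some facts from \cite[Chapter VI]{Ber} and \cite[Chapter 6]{Kyp}. The $\phi_\pm$ are Bernstein functions, they depend continuously on $\lambda\ge0$, and $\lambda+\Psi(s)=\phi_+(-is)\phi_-(is)$. The functions $1/\phi_\pm$ are the Laplace transforms of measures $U_\pm$ on $[0,\infty)$, which increase as $\lambda$ decreases, and $U_+([v,v+1])\le U_+([0,1])$. For $\lambda>0$, the variables $M_\zeta$ and $M_\zeta-\xi_\zeta$ are independent under $\P$, with laws $\phi_+(0)U_+$ and $\phi_-(0)U_-$.

For $y\ge0$, put
\[
V_y(r)=\int_{[0,y]}e^{-r(y-v)}U_+(dv),
\]
which is bounded in $y$ if $\Re r>0$. For $f\ge0$ and $\beta\in i\R$, we have the classical identities
\begin{gather}
\E_{-y}\left[\int_0^\tau e^{-\lambda t}f(-\xi_t)dt\right]=\int_{[0,y]}U_+(dv)\int_{[0,\infty)}U_-(dv')\,f(y-v+v'),\label{eq:green}\\
h_\beta(y):=\E_{-y}\left[e^{-\lambda\tau+\beta\xi_\tau};\ \tau<\infty\right]=e^{-\beta y}-\phi_+(-\beta)V_y(\beta).\label{eq:over}
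\end{gather}
For $\lambda>0$, the first restates the independence above, and the second follows from $\E[e^{\beta(M_\zeta-y)};M_\zeta>y]=h_\beta(y)\E[e^{\beta M_\zeta}]$. The case $\lambda=0$ is obtained in the limit.

For $k>0$, let $G^k(dx)=\int_0^\infty e^{-kt}\P(\xi_t\in dx)dt$. By \cite[Theorem II.16]{Ber}, $G^k$ has a bounded density if and only if
\begin{equation}\label{eq:H}\tag{H}
\int_\R\Re\frac1{k+\Psi(s)}\,ds<\infty .
\end{equation}
This condition does not depend on $k$, and it means that points are not essentially polar. We assume it only where we say so.

The next lemma shows that the two factors may be shifted independently. In the terminology of Vigon \cite{Vig}, they remain friends.

\begin{lemma}\label{lem:shift}
For all $a,b\ge0$, the function $s\mapsto\phi_+(a-is)\phi_-(b+is)$ is the characteristic exponent of a possibly killed L\'evy process.
\end{lemma}

\begin{proof}
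A continuous pointwise limit of such exponents is again one, so we may assume $\lambda>0$. Then $\phi_+(z)\phi_-(z')=\lambda/\E[e^{-zM_\zeta-z'(M_\zeta-\xi_\zeta)}]$ is continuous under weak convergence of $\xi$ in the Skorokhod space. We may therefore also assume that $\xi$ is a compound Poisson process, with L\'evy measure $\Pi$.

Let $\Lambda_+$ and $\Lambda_-$ be the restrictions of $\int_0^\infty e^{-\lambda t}\P(\xi_t\in dx)\,dt/t$ to $(0,\infty)$ and $(-\infty,0)$. They are finite. By \eqref{eq:fri}, our function is the Fourier transform of the finite signed measure
\[
\sigma_{a,b}=c\,\exp_*\left(-e^{-ax}\Lambda_+-e^{bx}\Lambda_-\right),
\]
where $\exp_*$ is the convolution exponential and $c>0$ does not depend on $a,b$. In particular $\sigma_{0,0}=(\lambda+\Pi(\R))\delta_0-\Pi$. Multiplication by an exponential respects convolution, so
\[
e^{ax}\sigma_{a,b}=\sigma_{0,a+b}=\sigma_{0,0}*\exp_*\left((1-e^{(a+b)x})\Lambda_-\right).
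\]
The last factor is a positive measure on $(-\infty,0]$. Hence $\sigma_{a,b}\le0$ on $(0,\infty)$. In the same way, $e^{-bx}\sigma_{a,b}=\sigma_{a+b,0}$ gives $\sigma_{a,b}\le0$ on $(-\infty,0)$. The Fourier transform of $\sigma_{a,b}$ is thus $\phi_+(a)\phi_-(b)+\int(1-e^{isx})\Pi'(dx)$ for a finite positive measure $\Pi'$.
\end{proof}

\subsubsection{The self-similar process and its extensions}
For $x>0$, let $\Q_x$, with expectation $\EE_x$, be the law under $\P_{\log x}$ of the process $X$ defined by $X_{\Sigma_t}=e^{\xi_t}$ for $t<\zeta$ and absorbed at $0$ at time $\kappa_0=\Sigma_\zeta$. The law of $(cX_{c^{-\alpha}t})_{t\ge0}$ under $\Q_x$ is $\Q_{cx}$. Every positive self-similar Markov process absorbed at $0$, and not constant before absorption, arises in this way \cite{Lam}. For $a>0$, let $\kappa_a=\inf\{t\ge0;\ X_t>a\}$. By scaling it is enough to study $\kappa_1$.

An \emph{extension} of $X$ is a c\`adl\`ag strong Markov process on $[0,\infty)$ which has the scaling property for all $x\ge0$, agrees with $X$ up to time $\kappa_0$, and does not stay at $0$ forever. We keep the notation $\Q_x$ for its laws. There are two cases.

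If $\phi_+(0)=0$, then $\kappa_0=\infty$ under $\Q_x$ for $x>0$. An extension exists when $\xi$ is non-lattice and $\phi_+'(0)<\infty$, see \cite[Theorem 4]{CKPR}.

If $\phi_+(0)>0$, then $\kappa_0<\infty$ and any extension is recurrent. Its It\^o measure $\mathbf N$ of excursions from $0$ is unique up to a constant, so scaling gives
\[
\mathbf N(\sup X>a)=c\,a^{-\theta},\qquad \mathbf N(\kappa_0>t)=c'\,t^{-\theta/\alpha},
\]
and necessarily $0<\theta<\alpha$. We call $\theta$ the index of the extension. For the extension which leaves $0$ continuously, $\theta$ solves $\E[e^{\theta\xi_1}]=e^\lambda$. We refer to Rivero \cite{Riv1,Riv2} and Fitzsimmons \cite{Fit}.

\subsubsection{The family of power series}
Let $L$ be the line of points $z=\frac\alpha2+is$, $s\in\R$, so that $\bar z=\alpha-z$ on $L$. Put $\ell(dz)=ds/2\pi$ and $\HH=L^2(\ell)$. For $z\in L$, $\eps\ge0$ and $\Re p,\Re r>-\alpha/2$, define
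\[
w(z)=\frac1{\phi_+(z)\phi_-(\bar z)},\qquad w_\eps(z)=e^{-\eps s^2}w(z),
\]
\[
\omega_{p,r}(z)=\frac{(p-z)(r-\bar z)}{(p+\bar z)(r+z)}=1-\frac{\alpha(p+r)}{(p+\bar z)(r+z)}.
\]
Note that $w(\bar z)=\overline{w(z)}$. Lemma \ref{lem:shift} with $a=b=\alpha/2$ gives $\Re(1/w)\ge1/w(\alpha/2)$, that is
\begin{equation}\label{eq:acc}
|w|^2\le w(\alpha/2)\,\Re w\quad\text{on }L.
\end{equation}
Thus $w$ is bounded and has positive real part.

For a bounded, continuous and integrable function $v$ on $L$, consider the entire function
\[
D[v](q)=1+\sum_{n\ge1}\frac{q^n}{n!\,\alpha^n}\int_{L^n}\prod_{j<k}\frac{|z_j-z_k|^2}{\alpha^2+|z_j-z_k|^2}\prod_{j=1}^nv(z_j)\ell(dz_j).
\]
For $\eps>0$ we set $\I^\eps(q)=D[w_\eps](q)$ and $\I^\eps(q;p,r)=D[\omega_{p,r}w_\eps](q)$.

\begin{prop}\label{prop:series}
\begin{enumerate}
\item For any $\xi$ and any $q\ge0$, we have $\I^\eps(q)>0$, and the limit
\begin{equation}\label{eq:F}
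F(q;p,r)=\lim_{\eps\downarrow0}\frac{\I^\eps(q;p,r)}{\I^\eps(q)}
\end{equation}
exists and is analytic in $\Re p,\Re r>-\alpha/2$.
\item The following are equivalent: \eqref{eq:H} holds; $\Re w$ is integrable; $\I^\eps$ converges locally uniformly on $\C$ as $\eps\downarrow0$. In that case $\I^\eps(\cdot\,;p,r)$ converges too. The limits $\I(q)$ and $\I(q;p,r)$ are entire in $q$, $\I$ is positive on $[0,\infty)$, and $F(q;p,r)=\I(q;p,r)/\I(q)$.
\end{enumerate}
\end{prop}

When $w$ itself is integrable, for instance when $\xi$ has a Gaussian component, one can simply take $\eps=0$.

\begin{proof}
(1) Define $Cf(z)=\int_Lf(z')(z+\bar z')^{-1}\ell(dz')$ on $\HH$. This is the convolution with $1/(\alpha+is)$. It is unitarily equivalent to multiplication by $e^{-\alpha y}\Id{y>0}$, so $0\le C\le1$. By \eqref{eq:acc}, the bounded operator $C^{1/2}w_\eps C^{1/2}$ has nonnegative real part. Hence $1+qC^{1/2}w_\eps C^{1/2}$ has an inverse of norm at most $1$. Therefore
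\[
T_\eps:=(1+qw_\eps C)^{-1}=1-qw_\eps C^{1/2}\left(1+qC^{1/2}w_\eps C^{1/2}\right)^{-1}C^{1/2}
\]
exists and is bounded uniformly in $\eps\ge0$. Since
\begin{equation}\label{eq:res}
T_\eps-T_0=qT_\eps(w-w_\eps)CT_0,
\end{equation}
$T_\eps$ converges strongly to $T_0$.

Recall Cauchy's formula $\det[(x_j+y_k)^{-1}]=\prod_{j<k}(x_j-x_k)(y_j-y_k)/\prod_{j,k}(x_j+y_k)$. It shows that $D[v]$ is the Fredholm series of the kernel $v(z)/(z+\bar z')$. We use two standard facts of Fredholm theory, see \cite[Chapters 5 and 9]{Sim}. The first is
\begin{equation}\label{eq:det2}
D[v](q)=\exp\left(\frac q\alpha\int v\,d\ell\right){\det}_2(1+qvC).
\end{equation}
Here the Carleman determinant $\det_2(1+\cdot)$ is Lipschitz on bounded sets of Hilbert--Schmidt operators, and it vanishes only when the operator $1+\cdot$ is not invertible. Note that $\|vC\|_{HS}=\|v\|_{\HH}/\sqrt{2\alpha}$. It follows that $\I^\eps$, which is real on $\R$ and equals $1$ at $0$, is positive on $[0,\infty)$.

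The second is Fredholm's formula for the resolvent. If $w_\eps$ is integrable, $a,b$ are bounded continuous functions and $c\in\C$, it gives
\begin{equation}\label{eq:fred}
c-q\int a\,T_\eps(w_\eps b)\,d\ell=\frac1{D[w_\eps](q)}\sum_{n\ge0}\frac{q^n}{n!}\int_{L^n}\det\begin{pmatrix}c&a(z_k)\\ b(z_j)&\frac1{z_j+\bar z_k}\end{pmatrix}\prod_{j=1}^nw_\eps(z_j)\ell(dz_j),
\end{equation}
where the matrix has size $n+1$. Take $c=1/(p+r)$, $a(z)=1/(p+\bar z)$ and $b(z)=1/(r+z)$. The determinant is again of Cauchy type, and we get
\begin{equation}\label{eq:Fop}
F^\eps(q;p,r):=\frac{\I^\eps(q;p,r)}{\I^\eps(q)}=1-q(p+r)\int_L\frac1{p+\bar z}\,T_\eps\Big(\frac{w_\eps}{r+\cdot}\Big)(z)\,\ell(dz).
\end{equation}
This is trivially true also when $p+r=0$. By strong convergence, $F$ exists and equals the right-hand side with $\eps=0$, which is analytic in $(p,r)$.

(2) We have $w(\frac\alpha2-is)=\int e^{isx}\mu_\lambda(dx)$, where $\mu_\lambda$ is the image of $e^{-\alpha(v+v')/2}U_+(dv)U_-(dv')$ under $(v,v')\mapsto v-v'$. By Lemma \ref{lem:shift}, $\mu_\lambda$ is the potential measure of a L\'evy process killed at a positive rate. The criterion quoted before \eqref{eq:H} shows that $\Re w$ is integrable if and only if $\mu_\lambda$ has a bounded density. Put
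\begin{equation}\label{eq:eta}
\eta_\lambda(dx)=\int_0^\infty\frac{1-e^{-\lambda t}}t\,\P(\xi_t\in dx)\,dt=\int_0^\lambda G^k(dx)\,dk .
\end{equation}
Comparing \eqref{eq:fri} for the killing rates $0$ and $\lambda$, we see that $e^{-\alpha|x|/2}\eta_\lambda$ is a finite measure and that $\mu_0=\mu_\lambda*\exp_*(e^{-\alpha|x|/2}\eta_\lambda)\ge\mu_\lambda$. So whether $\mu_\lambda$ has a bounded density does not depend on $\lambda$. Next,
\[
\mu_1(dx)=\int_0^\infty e^{-t}\,\E\left[e^{\alpha\xi_t/2-\alpha M_t};\ \xi_t\in dx\right]dt .
\]
Let $\sigma$ be the exit time of $\xi$ from $[-1,1]$, and let $\nu(dx)=\E[e^{-\sigma};\xi_\sigma\in dx]$, which has mass less than $1$. The strong Markov property gives
\[
\mu_1\le G^1\le e^{3\alpha/2}\,\mu_1*\sum_{n\ge0}\nu^{*n}.
\]
Hence \eqref{eq:H} holds if and only if $\Re w$ is integrable.

Since $\alpha(\I^\eps)'(0)=\int w_\eps\,d\ell=\int e^{-\eps s^2}\Re w\,d\ell$, the convergence of $\I^\eps$ forces $\Re w$ to be integrable. Conversely, if $\Re w$ is integrable, then $\int w_\eps\,d\ell$ converges, and $w_\eps\to w$ in $\HH$ by \eqref{eq:acc}. The same holds for $\omega_{p,r}w_\eps$, because $\omega_{p,r}-1$ is bounded and integrable. The remaining claims follow from \eqref{eq:det2} and the existence of $T_0$.
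\end{proof}

\section{Main results}

Our first theorem needs no assumption on $\xi$ or on the killing rate.

\begin{thm}\label{thm:1}
Let $q\ge0$, $\beta\in i\R$ and $\Re p,\Re r>0$. Then
\begin{multline}\label{eq:main}
\int_0^1x^{p-1}\,\EE_x\left[e^{-q\kappa_1}X_{\kappa_1}^\beta;\ \kappa_1<\kappa_0\right]dx\\
=\frac1{p+\beta}-\frac{\phi_+(-\beta)\,F(q;p,\beta)}{(p+\beta)\,\phi_+(p)}-\frac{q\,F(q;p,\alpha+\beta)}{(p+\alpha+\beta)\,\phi_+(p)\,\phi_-(\alpha+\beta)}.
\end{multline}
Moreover,
\begin{align}
\int_0^1x^{p-1}\,\EE_x\left[\int_0^{\kappa_1\wedge\kappa_0}e^{-qt}X_t^{r-\alpha}dt\right]dx&=\frac{F(q;p,r)}{(p+r)\,\phi_+(p)\,\phi_-(r)},\label{eq:resolv}\\
\int_0^1x^{p-1}\,\EE_x\left[e^{-q\kappa_0};\ \kappa_0<\kappa_1\right]dx&=\frac{\phi_+(0)\,F(q;p,0)}{p\,\phi_+(p)}.\label{eq:abs}
\end{align}
If $w$ is integrable, then for every $x=e^{-y}\in(0,1]$,
\begin{multline}\label{eq:point}
\EE_x\left[e^{-q\kappa_1}X_{\kappa_1}^\beta;\ \kappa_1<\kappa_0\right]\\
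=\frac1{\I(q)}\sum_{n\ge0}\frac{q^n}{n!}\int_{L^n}\det\begin{pmatrix}h_\beta(y)&V_y(\bar z_k)\\[2pt] \frac{\phi_+(z_j)-\phi_+(-\beta)}{z_j+\beta}&\frac1{z_j+\bar z_k}\end{pmatrix}\prod_{j=1}^nw(z_j)\ell(dz_j).
\end{multline}
\end{thm}

\begin{remark}\label{rem:1}
\begin{enumerate}
\item For $x=e^{-y}$, the expectation in \eqref{eq:main} equals
\begin{equation}\label{eq:u}
\E_{-y}\left[e^{-\lambda\tau-q\Sigma_\tau+\beta\xi_\tau};\ \tau<\infty\right].
\end{equation}
It is right-continuous in $y$, because $y\mapsto\inf\{t;\ \xi_t>y\}$ is. So \eqref{eq:main} determines the law of $(\tau,\Sigma_\tau,\xi_\tau)$ from every starting point. For spectrally negative $\xi$, \eqref{eq:u} is the joint transform computed in \cite[Theorem 2.1]{Pat}. For $q=0$ we have $F=1$, and \eqref{eq:main} is the Pecherskii--Rogozin identity.
\item Formula \eqref{eq:abs} gives the joint law of the exponential functional $\Sigma_\zeta$ and the supremum $M_\zeta$. The first marginal is the subject of \cite[Theorem 2.3]{Pat} and of \cite{PS}.
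\end{enumerate}
\end{remark}

We now start the process at the origin. Together with \eqref{eq:main}, \eqref{eq:abs} and the Markov property at $\kappa_0$, the next result gives the law of $\kappa_1$ for any extension and any starting point.

\begin{thm}\label{thm:2}
Consider any extension of $X$, and let $q\ge0$.
\begin{enumerate}
\item If $\phi_+(0)=0$, then $\phi_+'(0)<\infty$ and
\begin{equation}\label{eq:zero}
\EE_0\left[e^{-q\kappa_1}\right]=1-\frac{q\,F(q;0,\alpha)}{\alpha\,\phi_+'(0)\,\phi_-(\alpha)}.
\end{equation}
For $n\ge0$, with $z_0=z_{n+1}=0$, we have the absolutely convergent representation
\begin{equation}\label{eq:mom}
\EE_0\left[\kappa_1^{n+1}\right]=\frac{(n+1)!}{\phi_+'(0)\,\phi_-(\alpha)}\int_{L^n}\prod_{j=0}^n\frac1{\alpha+z_j-z_{j+1}}\prod_{j=1}^nw(z_j)\ell(dz_j).
\end{equation}
\item If $\phi_+(0)>0$ and the extension has index $\theta$, then $s\mapsto\lambda+\Psi(s-i\theta/2)$ is the exponent of a possibly killed L\'evy process. Let $F_*$ be its function \eqref{eq:F}. Then $F_*(q;-\frac\theta2,-\frac\theta2)\ne0$ and
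\begin{equation}\label{eq:rec}
\EE_0\left[e^{-q\kappa_1}\right]=1-\frac{q\,\theta}{(\alpha-\theta)\,\phi_+(0)\,\phi_-(\alpha)}\;\frac{F_*(q;-\frac\theta2,\alpha-\frac\theta2)}{F_*(q;-\frac\theta2,-\frac\theta2)}.
\end{equation}
\end{enumerate}
\end{thm}

By Lemma \ref{lem:shift}, $s\mapsto\phi_+(-is)\phi_-(\alpha+is)$ is always the exponent of a possibly killed L\'evy process. Let $\widetilde X$ be the associated $\alpha$-self-similar process, and let
\[
O=\int_0^\infty\Id{0<\widetilde X_t\le1}\,dt .
\]
Let $J$ be an independent random variable such that $-\log J$ has law $\phi_-(\alpha)e^{-\alpha v}U_-(dv)$.

\begin{thm}\label{thm:3}
For any $x>0$, the law of $O$ for $\widetilde X$ started at $x$ is the law of $\kappa_1\wedge\kappa_0$ for $X$ started at $xJ$. Suppose in addition that $\xi$ is non-lattice, $\phi_+(0)=0$ and $\phi_+'(0)<\infty$. Then both processes admit extensions, and when they start at $0$,
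\[
\kappa_1\stackrel{(d)}=O .
\]
\end{thm}

\begin{remark}
If $\xi$ is spectrally negative and $\phi_+(0)=0$, the L\'evy process underlying $\widetilde X$ has Laplace exponent $\frac u{u+\alpha}\psi(u+\alpha)$, and we recover the identity of Kyprianou and Patie \cite{KPat}. Their result also covers spectrally negative recurrent extensions, which we do not consider in Theorem \ref{thm:3}.
\end{remark}

Our last result concerns infinite divisibility. It holds whenever the entire function $\I$ exists. We write $\I_\lambda$ to show the dependence on the killing rate.

\begin{thm}\label{thm:4}
Assume \eqref{eq:H}. Then $\Phi(\lambda)=\frac1{2\pi}\int_\R\log|1+\lambda/\Psi(s)|\,ds$ is finite, and
\[
\Theta(\lambda,q)=\Phi(\lambda)+\alpha q\,\frac{\I_\lambda'(q)}{\I_\lambda(q)},\qquad\lambda,q\ge0,
\]
is the Laplace exponent of an infinitely divisible law on $[0,\infty)^2$. For each $\lambda\ge0$, the mapping $q\mapsto1/\I_\lambda(q)$ is the Laplace transform of a self-decomposable law on $[0,\infty)$. For $0<a<A$, the mappings
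\[
q\mapsto\exp\left(-q\frac{\I_\lambda'(q)}{\I_\lambda(q)}\right)\qquad\text{and}\qquad\lambda\mapsto\left(\frac aA\right)^{\Phi(\lambda)}\frac{\I_\lambda(a^\alpha)\,\I_0(A^\alpha)}{\I_\lambda(A^\alpha)\,\I_0(a^\alpha)}
\]
are Laplace transforms of infinitely divisible laws on $[0,\infty)$.
\end{thm}

\begin{remark}
We check in Section \ref{sec:rat} that this contains \cite[Theorem 2.6]{Pat}, and hence Hartman's theorem. In \cite{Pat} these properties come from the independence of the increments of $a\mapsto\kappa_a$, which relies on the absence of positive jumps. We do not claim that $\kappa_1$ itself is infinitely divisible in general.
\end{remark}

\section{Proofs}

\subsection{Proof of Theorem \ref{thm:1}}
For a bounded Borel function $f$ and $y\in\R$, put
\[
K_+f(y)=\Id{y\ge0}\int_{[0,y]}e^{-\alpha(y-v)}f(y-v)U_+(dv),\qquad K_-f(y)=\int_{[0,\infty)}f(y+v)e^{-\alpha v}U_-(dv),
\]
and $K=K_+K_-$. These operators preserve boundedness, and $Kf$ depends only on the restriction of $f$ to $[0,\infty)$. By \eqref{eq:green} and the time change,
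\begin{equation}\label{eq:K}
Kf(y)=\E_{-y}\left[\int_0^\tau e^{-\lambda t+\alpha\xi_t}f(-\xi_t)dt\right]=\EE_{e^{-y}}\left[\int_0^{\kappa_1\wedge\kappa_0}f(-\log X_t)dt\right].
\end{equation}
In particular $\sup_{x>0}\EE_x[\kappa_1\wedge\kappa_0]<\infty$. We write $\hat f(p)=\int_0^\infty e^{-py}f(y)dy$.

\begin{lemma}\label{lem:key}
Let $u$ be a bounded Borel function on $[0,\infty)$. Put $h=u+qKu$ and $b=\phi_+\hat h$. Then $\hat u(z)/\phi_-(\bar z)=T_0(wb)(z)$ on $L$, and for $\Re p>0$,
\[
\phi_+(p)\hat u(p)=b(p)-q\int_L\frac{T_0(wb)(z)}{p+\bar z}\,\ell(dz).
\]
In particular, if $h(y)=\sum_kc_kV_y(r_k)$ is a finite sum with $\Re r_k\ge0$, then
\begin{equation}\label{eq:sol}
\hat u(p)=\sum_k\frac{c_k\,F(q;p,r_k)}{(p+r_k)\,\phi_+(p)}.
\end{equation}
\end{lemma}

\begin{proof}
Extend $u$ by $0$ to $\R$, and set
\[
g(y)=e^{-\alpha y/2}K_-u(y)=\int e^{-\alpha(y+v)/2}u(y+v)\,e^{-\alpha v/2}U_-(dv).
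\]
This is the convolution of a function in $L^1\cap L^2(\R)$ with a finite measure. Its Fourier transform is
\[
\int_\R e^{-isy}g(y)dy=\frac{\hat u(z)}{\phi_-(\bar z)}=:f(z),
\]
and $f\in\HH$. Since $Ku(y)=\int_{[0,y]}e^{-\alpha(y-v)/2}g(y-v)U_+(dv)$, Plancherel's formula gives
\[
\phi_+(p)\widehat{Ku}(p)=\int_0^\infty e^{-(p+\alpha/2)y}g(y)dy=\int_L\frac{f(z)}{p+\bar z}\,\ell(dz).
\]
Hence
\[
\phi_+(p)\hat u(p)+q\int_L\frac{f(z)}{p+\bar z}\,\ell(dz)=b(p).
\]
Taking $p\in L$ and multiplying by $w(p)$, we get $f+qwCf=wb$. Thus $f=T_0(wb)$, which proves the first two claims. The Laplace transform of $y\mapsto V_y(r)$ is $1/((p+r)\phi_+(p))$, so \eqref{eq:sol} follows from \eqref{eq:Fop} with $\eps=0$.
\end{proof}

Let $u(y)$ be the expectation in \eqref{eq:resolv} or in \eqref{eq:main} at $x=e^{-y}$. In the first case $u(y)=\E_{-y}[\int_0^\tau e^{-\lambda t-q\Sigma_t+r\xi_t}dt]$, and in the second $u$ is given by \eqref{eq:u}. Both functions are bounded. Let $h$ be the same expectation with $q=0$. The identity
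\[
1-e^{-q\Sigma_t}=q\int_0^te^{\alpha\xi_v}e^{-q(\Sigma_t-\Sigma_v)}dv
\]
and the Markov property at time $v$ give $u+qKu=h$.

In the first case $h(y)=V_y(r)/\phi_-(r)$ by \eqref{eq:green}, and \eqref{eq:sol} is \eqref{eq:resolv}. In the second case $h=h_\beta$. By \eqref{eq:over}, the bounded function $u_1(y)=e^{-\beta y}-u(y)$ satisfies
\[
u_1(y)+qKu_1(y)=\phi_+(-\beta)V_y(\beta)+\frac q{\phi_-(\alpha+\beta)}V_y(\alpha+\beta),
\]
and \eqref{eq:sol} gives \eqref{eq:main}. Since $\kappa_1\wedge\kappa_0$ is finite,
\[
\EE_x[e^{-q\kappa_0};\kappa_0<\kappa_1]=1-\EE_x[e^{-q\kappa_1};\kappa_1<\kappa_0]-q\,\EE_x\Big[\int_0^{\kappa_1\wedge\kappa_0}e^{-qt}dt\Big].
\]
So \eqref{eq:abs} follows from the cases $\beta=0$ and $r=\alpha$.

Finally, assume that $w$ is integrable and apply Lemma \ref{lem:key} to the function \eqref{eq:u}. Here $b(z)=(\phi_+(z)-\phi_+(-\beta))/(z+\beta)$ is bounded on $L$. The function $Cf$ is bounded by the Cauchy--Schwarz inequality, so $f=w(b-qCf)$ is integrable. Fourier inversion gives $g(y)=\int e^{isy}f\,d\ell$ for almost every $y$. This holds for every $y\ge0$, since $u$, and hence $g$, is right-continuous. Therefore
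\[
u(y)=h_\beta(y)-q\int_LV_y(\bar z)\,T_0(wb)(z)\,\ell(dz),
\]
and \eqref{eq:fred} with $\eps=0$ yields \eqref{eq:point}. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:2}}
We first show that $\kappa_1$ has an exponential moment. Since $0$ is not a trap, scaling gives $\Q_0(\kappa_1\le t_0)>0$ for some $t_0$. We know that $\EE_x[\kappa_1\wedge\kappa_0]$ is bounded in $x>0$. Markov's inequality and the strong Markov property at $\kappa_0$ then give $\inf_{x\ge0}\Q_x(\kappa_1\le t_1)>0$ for some $t_1$. The claim follows by iteration.

Let $q>0$ and define
\[
W(x)=\EE_x\left[\frac{1-e^{-q\kappa_1}}q\right],\qquad k_q(x)=\EE_x\left[e^{-q\kappa_0};\ \kappa_0<\kappa_1\right].
\]
Both functions vanish for $x>1$. Write $\M f(p)=\int_0^1x^{p-1}f(x)dx$. The Markov property at $\kappa_0$, together with \eqref{eq:resolv} and \eqref{eq:abs}, gives
\begin{equation}\label{eq:MW}
\M W(p)=\frac1{\phi_+(p)}\left(\frac{F(q;p,\alpha)}{(p+\alpha)\phi_-(\alpha)}+W(0)\,\frac{\phi_+(0)F(q;p,0)}p\right),\qquad\Re p>0.
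\end{equation}
Let $Z\ge1$ have the law of $X_{\kappa_1}$ under $\Q_0$. For $0<\delta\le1$, scaling and the Markov property at $\kappa_\delta$ give
\[
W(0)-\E[W(\delta Z)]=\EE_0\left[(1-e^{-q\kappa_\delta})\left(q^{-1}-W(X_{\kappa_\delta})\right)\right]\in\big[0,\ \delta^\alpha\EE_0[\kappa_1]\big].
\]
If $f$ is bounded and vanishes on $(1,\infty)$, then $\int_0^1\delta^{p-1}\E[f(\delta Z)]d\delta=\E[Z^{-p}]\M f(p)$. We conclude that
\begin{equation}\label{eq:cont}
\E[Z^{-p}]\,\M W(p)-\frac{W(0)}p\quad\text{extends analytically to }\Re p>-\alpha .
\end{equation}

(1) Let $\phi_+(0)=0$. By \eqref{eq:cont} and \eqref{eq:MW},
\begin{equation}\label{eq:abel}
W(0)=\lim_{p\downarrow0}p\,\M W(p)=\frac{F(q;0,\alpha)}{\alpha\,\phi_+'(0)\,\phi_-(\alpha)}.
\end{equation}
Right-continuity of the paths gives $W(0)>0$. Hence $\phi_+'(0)$ is finite and \eqref{eq:zero} holds. For small $q$, we insert $T_0=\sum_k(-qwC)^k$ in \eqref{eq:Fop} and compare powers of $q$. This gives \eqref{eq:mom}. The integral converges absolutely by Young's inequality, because $w$ is bounded and $(1+|s|)^{-1}\in L^{(n+1)/n}(\R)$ for $n\ge1$.

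(2) Let $\phi_+(0)>0$. The first excursion which exceeds $\delta\le1$ also exceeds $1$ with probability $\mathbf N(\sup X>1)/\mathbf N(\sup X>\delta)=\delta^\theta$. In other words,
\begin{equation}\label{eq:exc}
\E[k_0(\delta Z)]=1-\delta^\theta .
\end{equation}
Taking Mellin transforms and using \eqref{eq:abs} with $q=0$, we get
\begin{equation}\label{eq:Z}
\E[Z^{-p}]=\frac{\theta\,\phi_+(p)}{(p+\theta)\,\phi_+(0)}.
\end{equation}
The function $k_0(x)=\P(M_\zeta\le-\log x)$ is nonincreasing and $Z\ge1$. So \eqref{eq:exc} also gives $\P(M_\zeta>y)\le e^{-\theta y}$. Hence $e^{-\lambda t}\E[e^{\theta\xi_t/2}]\le\E[e^{\theta M_\zeta/2}]$ is bounded in $t$, which forces $\E[e^{\theta\xi_1/2}]\le e^\lambda$. The density $e^{\theta(\xi_t-\xi_0)/2-\lambda t}$ therefore defines a possibly killed L\'evy process, with exponent $\lambda+\Psi(s-i\theta/2)$.

The left-hand side of \eqref{eq:resolv} for this process at $(p+\frac\theta2,r-\frac\theta2)$ equals the one for $\xi$ at $(p,r)$. Dividing by the values at $q=0$, we obtain
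\[
F(q;p,r)=F_*\left(q;p+\tfrac\theta2,r-\tfrac\theta2\right),\qquad\Re p>0,\ \Re r>\tfrac\theta2 .
\]
The right-hand side continues $F$ analytically to $\Re p>-\frac{\alpha+\theta}2$, $\Re r>-\frac{\alpha-\theta}2$. Since $\theta<\alpha$, this domain contains $(-\theta,0)$ and $(-\theta,\alpha)$. By \eqref{eq:MW} and \eqref{eq:Z},
\[
\E[Z^{-p}]\,\M W(p)=\frac\theta{p+\theta}\left(\frac{F(q;p,\alpha)}{(p+\alpha)\phi_+(0)\phi_-(\alpha)}+W(0)\frac{F(q;p,0)}p\right).
\]
By \eqref{eq:cont} there is no pole at $p=-\theta$. Thus
\[
W(0)\,F(q;-\theta,0)=\frac{\theta\,F(q;-\theta,\alpha)}{(\alpha-\theta)\,\phi_+(0)\,\phi_-(\alpha)}.
\]
To obtain \eqref{eq:rec}, it remains to check that $F(q;-\theta,0)\ne0$. By \eqref{eq:abs} and \eqref{eq:Z},
\[
\int_0^1\delta^{p-1}\left(1-\E[k_q(\delta Z)]\right)d\delta=\frac1p\left(1-\frac{\theta F(q;p,0)}{p+\theta}\right),\qquad\Re p>0.
\]
We have $F(q;0,0)=1$. If $F(q;-\theta,0)$ vanished, the right-hand side would be analytic in $\Re p>-\frac{\alpha+\theta}2$. The abscissa of convergence of the Laplace transform of a nonnegative function is a singularity \cite[Chapter II, Theorem 5b]{Wid}, so the integral would converge at $p=-\theta$. This is impossible, because $k_q\le k_0$ and \eqref{eq:exc} give $1-\E[k_q(\delta Z)]\ge\delta^\theta$. \hfill$\square$

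\subsection{Proof of Theorem \ref{thm:3}}
The factorization of a L\'evy exponent into two Bernstein functions is unique up to reciprocal constants \cite[Theorem 1]{DSTW}. So the L\'evy process underlying $\widetilde X$ has Wiener--Hopf factors $\phi_+$ and $\phi_-(\alpha+\cdot)$, up to such constants. Letting the barrier tend to infinity in \eqref{eq:green}, we see that its potential measure is the image of $U_+(dv)\,e^{-\alpha v'}U_-(dv')$ under $(v,v')\mapsto v-v'$. Hence, for $y\in\R$,
\[
\widetilde\EE_{e^{-y}}\left[\int_0^\infty\Id{0<\widetilde X_t\le1}f(-\log\widetilde X_t)\,dt\right]=K_-K_+f(y).
\]
By this identity, \eqref{eq:K} and Kac's moment formula,
\[
\widetilde\EE_{e^{-y}}[O^n]=n!\,(K_-K_+)^n1(y),\qquad\EE_{e^{-y}}[(\kappa_1\wedge\kappa_0)^n]=n!\,(K_+K_-)^n1(y).
\]
Since $\phi_-(\alpha)K_-1=1$, we have
\[
(K_-K_+)^n1=\phi_-(\alpha)\,K_-(K_+K_-)^n1 .
\]
Moreover $\phi_-(\alpha)K_-f(y)=\E[f(y-\log J)]$. So the two laws in the first claim have the same moments. These are at most $n!\,c^n$ for some $c$, and the laws coincide.

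Now make the additional assumptions. A zero of $\phi_+(-is)\phi_-(\alpha+is)$ is a zero of $\Psi$, so the new L\'evy process is non-lattice. Both processes therefore admit extensions. Fix $q>0$, and let $\widetilde Z$ be the analogue of $Z$ for $\widetilde X$, independent of $J$. When $\widetilde X$ starts at $0$, $O$ is the sum of the passage time above $\delta\le1$ and of the time spent in $(0,1]$ afterwards. The first term tends to $0$ in probability with $\delta$. The Markov property and the first claim give
\[
\widetilde\EE_0\left[\frac{1-e^{-qO}}q\right]=\lim_{\delta\downarrow0}\E[W(\delta\widetilde ZJ)]=\lim_{p\downarrow0}\E\left[p\int_0^1\delta^{p-1}W(\delta\widetilde ZJ)\,d\delta\right].
\]
For each fixed $c>0$, \eqref{eq:abel} shows that $p\int_0^1\delta^{p-1}W(c\delta)d\delta\to W(0)$. By bounded convergence, the limit above is $W(0)$. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:4}}
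Let $g_\eps(x)=(4\pi\eps)^{-1/2}e^{-x^2/4\eps}$ and $Y_t=e^{-\alpha M_t}\Sigma_t$. We express each of the two terms of $\Theta$ as a limit of L\'evy--Khintchine integrals.

\begin{lemma}\label{lem:q}
For $\lambda,q\ge0$,
\[
\alpha q\,\frac{\I_\lambda'(q)}{\I_\lambda(q)}=\lim_{\eps\downarrow0}\int_0^\infty e^{-\lambda t}\,\E\left[g_\eps(\xi_t)\frac{e^{\alpha\xi_t/2}}{\Sigma_t}\left(1-e^{-qY_t}\right)\right]dt,
\]
and the integrals are finite.
\end{lemma}

\begin{proof}
Let $q>0$. For $z,z'\in L$ we have $\omega_{z,\bar z}(z')=|z-z'|^2/(\alpha^2+|z-z'|^2)$. Differentiating the series $\I^\eps$ term by term, we find
\begin{equation}\label{eq:trace}
\alpha\,\frac{(\I^\eps)'(q)}{\I^\eps(q)}=\int_LF^\eps(q;z,\bar z)\,w_\eps(z)\,\ell(dz).
\end{equation}
Let $S_\eps(z',z)$ be the kernel of the Hilbert--Schmidt operator $S_\eps=qT_\eps w_\eps C=1-T_\eps$. By \eqref{eq:Fop},
\[
F^\eps(q;z,\bar z)=1-\alpha\int_L\frac{S_\eps(z',z)}{z+\bar z'}\,\ell(dz'),
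\]
and likewise for $F$ and $S_0$. The Cauchy--Schwarz inequality gives
\[
\int_L\left|F^\eps(q;z,\bar z)-F(q;z,\bar z)\right||w(z)|\,\ell(dz)\le\alpha\,\|wC\|_{HS}\,\|T_\eps-T_0\|_{HS}.
\]
This tends to $0$ by \eqref{eq:res}, since $w_\eps\to w$ in $\HH$ under \eqref{eq:H}. So we may replace $F^\eps$ by $F$ when passing to the limit in \eqref{eq:trace}.

Next, \eqref{eq:resolv} with $p=z$ and $r=\bar z$ gives
\begin{align*}
q\,w(z)F(q;z,\bar z)&=\alpha q\int_0^\infty e^{-\lambda t}\,\E\left[e^{\bar z\xi_t}\int_{M_t}^\infty e^{-\alpha y}\exp\left(-qe^{-\alpha y}\Sigma_t\right)dy\right]dt\\
&=\int_0^\infty e^{-\lambda t}\,\E\left[e^{-is\xi_t}\frac{e^{\alpha\xi_t/2}}{\Sigma_t}\left(1-e^{-qY_t}\right)\right]dt .
\end{align*}
The case $s=0$ shows that this converges absolutely. It remains to integrate against $e^{-\eps s^2}ds/2\pi$.
\end{proof}

\begin{lemma}\label{lem:l}
For $\lambda\ge0$, $\Phi(\lambda)$ is finite and
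\[
\Phi(\lambda)=\lim_{\eps\downarrow0}\int_0^\infty(1-e^{-\lambda t})\,\E\left[g_\eps(\xi_t)\frac{e^{\alpha\xi_t/2}}{\Sigma_t}\right]dt,
\]
where the integrals are finite.
\end{lemma}

\begin{proof}
Let $\lambda>0$. Since $G^1$ has a density, $|\Psi(s)|\to\infty$ by the Riemann--Lebesgue lemma. The zeros of $\Psi$ form a group, so $0$ is the only one, and $|\Psi(s)|\ge cs^2$ near $0$. For large $|s|$,
\[
\log\left|1+\frac\lambda\Psi\right|=-\log\left|1-\frac\lambda{\lambda+\Psi}\right|\le c'\left(\Re\frac1{\lambda+\Psi}+\frac1{|\lambda+\Psi|^2}\right)\le c''\,\Re\frac1{\lambda+\Psi}.
\]
Hence $\Phi(\lambda)<\infty$. With $\eta_\lambda$ as in \eqref{eq:eta}, monotone convergence gives
\begin{equation}\label{eq:Phi}
\int g_\eps\,d\eta_\lambda=\frac1{2\pi}\int_0^\lambda dk\int_\R e^{-\eps s^2}\Re\frac1{k+\Psi(s)}\,ds\longrightarrow\Phi(\lambda).
\end{equation}

For $0\le v\le t$, exchange the increments of $\xi$ on $[0,v]$ with those on $[v,t]$. This preserves the law of the path and its endpoint. It changes $\Sigma_t$ into $e^{-\alpha\xi_v}(\Sigma_t+(e^{\alpha\xi_t}-1)\Sigma_v)$. Averaging over $v$, as in \cite{CHY}, we get
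\begin{equation}\label{eq:cyc}
\E\left[\frac1{\Sigma_t}\,\Big|\,\xi_t\right]=\frac1t\,\E\left[\int_0^t\frac{d\Sigma_v}{\Sigma_t+(e^{\alpha\xi_t}-1)\Sigma_v}\,\Big|\,\xi_t\right]=\frac1t\,\frac{\alpha\xi_t}{e^{\alpha\xi_t}-1}.
\end{equation}
The integral in the statement is therefore $\int g_\eps\chi\,d\eta_\lambda$, where $\chi(x)=\frac{\alpha x/2}{\sinh(\alpha x/2)}\le1$. The measure $e^{-\alpha|x|/2}\eta_\lambda$ is finite. Since $1-\chi(x)\le cx^2$, the function $e^{\alpha|x|/2}g_\eps(x)(1-\chi(x))$ tends to $0$ uniformly. The claim now follows from \eqref{eq:Phi}.
\end{proof}

Adding the two lemmas, we obtain
\[
\Theta(\lambda,q)=\lim_{\eps\downarrow0}\int_0^\infty\E\left[g_\eps(\xi_t)\frac{e^{\alpha\xi_t/2}}{\Sigma_t}\left(1-e^{-\lambda t-qY_t}\right)\right]dt .
\]
For each $\eps$, the integral is the Laplace exponent of an infinitely divisible law on $[0,\infty)^2$. Both $\Theta(\lambda,0)$ and $\Theta(0,q)$ tend to $0$ at the origin. By the continuity theorem these laws converge weakly, and the limit is infinitely divisible with exponent $\Theta$.

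In particular $\varphi(q)=q\I_\lambda'(q)/\I_\lambda(q)=(\Theta(\lambda,q)-\Theta(\lambda,0))/\alpha$ is a Bernstein function vanishing at $0$, which proves the claim on $e^{-\varphi}$. For $0\le c<1$,
\[
\frac{\I_\lambda(cq)}{\I_\lambda(q)}=\exp\left(-\int_c^1\varphi(vq)\frac{dv}v\right)
\]
is then the Laplace transform of a probability measure. This is the self-decomposability of $1/\I_\lambda$. The last mapping in the theorem equals
\[
\exp\left(-\int_a^A\left(\Theta(\lambda,v^\alpha)-\Theta(0,v^\alpha)\right)\frac{dv}v\right),
\]
and the integrand is a Bernstein function of $\lambda$ vanishing at $0$. \hfill$\square$

\section{Some examples}

\subsection{Rational ascending factors}\label{sec:rat}
Suppose that
\[
\frac1{\phi_+(z)}=\frac{P(z)}{(z+\rho_1)\cdots(z+\rho_N)},
\]
where $P$ is a polynomial of degree $N-1$, $\Re\rho_j\ge0$, and $\rho_j-\rho_k\notin\alpha\mathbb Z$ for $j\ne k$. Rational factors arise when compound Poisson positive jumps with a rational Laplace transform are added to a spectrally negative process, see Lewis and Mordecki \cite{LM}. In this case the integrals defining $\I$ can be evaluated. For $\mathbf n\in\{0,1,\dots\}^N$, put $|\mathbf n|=\sum n_j$ and
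\[
t(\rho,\mathbf n)=\prod_{j<k}\frac{\rho_k-\rho_j+\alpha(n_k-n_j)}{\rho_k-\rho_j}\ \prod_{j=1}^N\prod_{l=1}^{n_j}\frac{-P(-\rho_j-(l-1)\alpha)}{\phi_-(\rho_j+l\alpha)\prod_{k=1}^N(\rho_k-\rho_j-l\alpha)}.
\]

\begin{prop}
Let $c=\frac12\lim_{u\to\infty}u/(\phi_+(u)\phi_-(u))$. Then \eqref{eq:H} holds and
\[
\I(q)=e^{-cq/\alpha}\J(q),\qquad\text{where }\ \J(q)=\sum_{n\ge0}q^n\sum_{|\mathbf n|=n}t(\rho,\mathbf n).
\]
\end{prop}

\begin{proof}
We first replace $\phi_-(u)$ by $(1+\delta u)\phi_-(u)$, with $\delta>0$, both in $w$ and in $t$. Then $w$ is meromorphic and of order $|z|^{-2}$ at infinity in $\Re z\le\alpha/2$. Let $a_n(\rho)$ be the coefficient of $q^n$ in $D[w]$.

The symmetrization of $\prod_{j<k}\frac{z_k-z_j+\alpha}{z_k-z_j}$ equals $1$. Indeed, the antisymmetrization of the numerator has the Vandermonde polynomial as its part of top degree, and so coincides with it. Inserting this factor in the symmetric integral defining $a_n$, we get
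\[
a_n(\rho)=\frac1{n!\,\alpha^n}\int_{L^n}\prod_{j<k}\frac{z_j-z_k}{z_j-z_k+\alpha}\prod_{j=1}^nw(z_j)\frac{dz_j}{2\pi i}.
\]
Close the contour of $z_n$ to the left. The only poles are the $-\rho_j$. The residue at $-\rho_j$ multiplies each remaining $w(z)$ by $(z+\rho_j)/(z+\rho_j+\alpha)$. With $e_j$ the $j$th unit vector, this gives
\[
n\alpha\,a_n(\rho)=\sum_{j=1}^N\frac{P(-\rho_j)}{\phi_-(\rho_j+\alpha)}\,\frac{a_{n-1}(\rho+\alpha e_j)}{\prod_{k\ne j}(\rho_k-\rho_j)}.
\]
On the other hand, telescoping the products shows that, for $n_j\ge1$,
\[
\frac{P(-\rho_j)}{\phi_-(\rho_j+\alpha)}\,t(\rho+\alpha e_j,\mathbf n-e_j)=t(\rho,\mathbf n)\prod_{k=1}^N(\rho_k+\alpha n_k-\rho_j),
\]
and the right-hand side vanishes if $n_j=0$. Summing the residues of $\prod_k\frac{z+\rho_k+\alpha n_k}{z+\rho_k}$, we also have
\[
\sum_{j=1}^N\frac{\prod_k(\rho_k+\alpha n_k-\rho_j)}{\prod_{k\ne j}(\rho_k-\rho_j)}=\alpha|\mathbf n|.
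\]
So the coefficients of $\J$ satisfy the same recursion as the $a_n$, and $D[w]=\J$. By \eqref{eq:det2}, this means that $\det_2(1+qwC)=e^{-q\J'(0)}\J(q)$. The modified weights converge in $\HH$ as $\delta\downarrow0$, so this identity of power series holds also for $\delta=0$.

For the original $w$, the integral of $w(z)dz/2\pi i$ over a large left half-circle tends to $c$, by bounded convergence. The residue theorem then gives $\int\Re w\,d\ell=\alpha\J'(0)-c$. The claims follow from Proposition \ref{prop:series} and \eqref{eq:det2}.
\end{proof}

Let $\xi$ be spectrally negative, and not the negative of a subordinator. Let $\psi$ be its Laplace exponent and $\rho=\rho(\lambda)$ the largest root of $\psi=\lambda$. Up to reciprocal constants, $\phi_+(z)=z+\rho$ and $\phi_-(z)=(\psi(z)-\lambda)/(z-\rho)$. The case $N=1$ gives
\[
\I_\lambda(q)=e^{-cq/\alpha}\sum_{n\ge0}\frac{q^n}{\prod_{l=1}^n(\psi(\rho+l\alpha)-\lambda)},\qquad c=\lim_{u\to\infty}\frac u{2\psi(u)}.
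\]
The sum is the series $\I_{\alpha,\psi_\rho}$ of \cite{Pat}, and $c=0$ unless $\xi$ has bounded variation. The same residue computation gives $\frac1{2\pi}\int\Re(\lambda+\Psi)^{-1}ds=1/\psi'(\rho)-c$ for $\lambda>0$. Hence $\Phi(\lambda)=\rho(\lambda)-\rho(0)-c\lambda$. The terms in $c$ amount to translating the laws of Theorem \ref{thm:4} to the right, and we recover \cite[Theorem 2.6]{Pat}.

\subsection{The exit time of a stable process from a ball}
Let $S$ be the isotropic stable process in $\R^d$ with exponent $|\cdot|^\alpha$, where $0<\alpha<2$ and $\alpha\le d$. Then $X=|S|$ is a positive self-similar Markov process which can be started at $0$. By \cite{CPP}, see also \cite{KPar}, its factors are, up to reciprocal constants,
\[
\phi_+(z)=2^\alpha\frac{\Gamma(\frac{z+\alpha}2)}{\Gamma(\frac z2)},\qquad\phi_-(z)=\frac{\Gamma(\frac{z+d}2)}{\Gamma(\frac{z+d-\alpha}2)}.
\]
Thus
\[
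w(z)=2^{-\alpha}\frac{\Gamma(\frac z2)\,\Gamma(\frac{d-z}2)}{\Gamma(\frac{z+\alpha}2)\,\Gamma(\frac{d+\alpha-z}2)},
\]
and the exit time $\kappa_1$ of $S$ from the unit ball satisfies
\[
\EE_0\left[e^{-q\kappa_1}\right]=1-\frac{\Gamma(\frac d2)}{2^\alpha\,\Gamma(1+\frac\alpha2)\,\Gamma(\frac{d+\alpha}2)}\;q\,F(q;0,\alpha).
\]
The constant is the mean exit time found by Getoor \cite{Get}, and \eqref{eq:mom} gives all the higher moments. Since $|w(z)|\sim|s|^{-\alpha}$, no damping is needed when $\alpha>1$, and then \eqref{eq:point} applies as well.

The factor $\phi_+$ does not depend on $d$, and shifting $\phi_-$ by $\alpha$ amounts to replacing $d$ by $d+\alpha$. For $\alpha=1$, Theorem \ref{thm:3} therefore takes the following form.

\begin{cor}
Let $d\ge1$, and let $S^{(d)}$ and $S^{(d+1)}$ be isotropic Cauchy processes in $\R^d$ and $\R^{d+1}$, started at the origin. Then
\[
\inf\{t\ge0;\ |S^{(d)}_t|>1\}\stackrel{(d)}=\int_0^\infty\Id{|S^{(d+1)}_t|\le1}\,dt .
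\]
\end{cor}

\end{document}
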